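\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\md}{\frac{\mult_o}{\deg}\,}
\begin{document}

\begin{center}
\large \bf Birationally rigid Fano varieties\\
of linear subspaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}
\small We show that the variety of $k$-planes on a general
intersection of $r$ hypersurfaces is birationally superrigid whenever
it is a Fano variety of index one, with at most finitely many
exceptional multidegrees for each $k$ and $r$. In particular, the
variety of lines on a general hypersurface of degree $d\geq 20$ in
$\PP^{d(d+1)/2}$ is not rational.

Bibliography: 19 titles.
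\end{quote}

\section*{Introduction}

{\bf 0.1. Statement of the main result.} The ground field is $\CC$.
Fix integers $k\geq 1$, $r\geq 1$ and $2\leq d_1\leq\dots\leq d_r=d$,
and put
$$
N=\sum_{i=1}^r\binom{d_i+k}{k+1},\qquad
\rho=\sum_{i=1}^r\binom{d_i+k}{k},\qquad n=N-k.
$$
Let $V=\CC^{N+1}$ and let $X=\{f_1=\dots=f_r=0\}\subset\PP(V)$, where
$\deg f_i=d_i$. The $k$-planes lying on $X$ form a subscheme
$$
F=F_k(X)\subset G(k+1,V).
$$
For a general $X$ it is non-singular and irreducible of dimension
$(k+1)n-\rho$, see \cite{DM}. The number $N$ has been chosen so that
$K_F=-H$, where $H$ is the Pl\"ucker class. It is the least dimension
of the ambient space for which $F$ is a Fano variety.

{\bf Theorem 0.1.} {\it For all $k,r\geq 1$ there is a number
$d_0(k,r)$ such that for $d\geq d_0(k,r)$ and a Zariski general $X$:

{\rm (i)} the Fano variety $F$ is birationally superrigid;

{\rm (ii)} its global log canonical threshold is equal to $1$.

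For lines on hypersurfaces one can take $d_0(1,1)=20$.}

Thus every birational map from $F$ to the total space of a Mori fibre
space is an isomorphism. It follows that $F$ is not rational, that it
has no rational fibration with uniruled fibres over a base of positive
dimension, and that $\operatorname{Bir}F=\operatorname{Aut}F$, see
\cite[Chapter 2]{P13}. By (ii) and Tian's criterion \cite{Ti}, $F$
carries a K\"ahler--Einstein metric.

We do not compute $d_0(k,r)$ for $(k,r)\neq(1,1)$, and we make no claim
about small degrees or special $X$. From now on, either $k=r=1$ and
$d\geq 20$, or $d$ is sufficiently large with respect to $k$ and
$r$.\vspace{0.3cm}

{\bf 0.2. Regular flags.} Put $F'=F_{k-1}(X)$, so that $F'=X$ for
$k=1$. We view the points of $F'$ and $F$ as vector subspaces of $V$
and consider the variety of flags
$$
U=\{(\Lambda',\Lambda)\in F'\times F\,|\,\Lambda'\subset\Lambda\}
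$$
with its projections $p\colon U\to F$ and $\pi\colon U\to F'$. The map
$p$ is a $\PP^k$-bundle. The fibre of $\pi$ over $\Lambda'$ is a
subscheme $\Phi(\Lambda')\subset\PP(V/\Lambda')=\PP^n$, on which $H$
restricts to the hyperplane class.

Coordinates $t_1,\dots,t_k,x,z_1,\dots,z_n$ on $V$ are {\it adapted} to
a flag $(\Lambda',\Lambda)\in U$ if $\Lambda=\{z=0\}$ and
$\Lambda'=\{x=z=0\}$. Write $f_i=\sum_\gamma t^\gamma
f_{i,\gamma}(x,z)$. The equations of $\Phi(\Lambda')$ are the forms
$f_\alpha$, where $\alpha=(i,\gamma)$ and
$d_\alpha=\deg f_\alpha=d_i-|\gamma|\geq 1$. There are $c$ of them, of
which $e$ are non-linear:
$$
c=\sum_{i=1}^r\binom{d_i+k-1}{k},\qquad
e=\sum_{i=1}^r\binom{d_i+k-2}{k}<c.
$$
The subspace $\Lambda$ corresponds to the origin $o$ of the chart
$x=1$, and
$$
f_\alpha(1,z)=q_{\alpha,1}+q_{\alpha,2}+\dots+q_{\alpha,d_\alpha},
$$
with $q_{\alpha,j}$ homogeneous of degree $j$ in $z$. The total number
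of the forms $q_{\alpha,j}$ is $\sum d_\alpha=N$. Set $m=n-c-1$ and
list the forms of degree at least 2 as
$$
p_1,\ p_2,\ \dots,\ p_{m+k+1},
$$
in such a way that their degrees $j_i=\deg p_i$ do not decrease. The
first $e$ of them are quadratic. Under our assumption on $d$ we have
\begin{equation}\label{num}
c\geq 10(k+1),\qquad n\geq 5(k+1)c,\qquad
\theta=\prod_{i=m-k-1}^{m+k+1}\frac{j_i}{j_i-1}\leq\frac43.
\end{equation}
Indeed, $c$ grows like $d^k$ and $n$ like $d^{k+1}$, and the last
$2k+3$ forms have degree at least $d-2k-2$. For $k=r=1$ we have $c=d$,
$n=\frac12d(d+1)-1$ and $\theta=d(d-1)/(d-3)^2$, so that (\ref{num})
holds for $d\geq 20$.

Let $T\subset\CC^n$ be the common kernel of the linear forms
$q_{\alpha,1}$. We call the flag {\it regular} if in some adapted
coordinates the following three conditions hold.

(R1) $\dim T\leq n-c+k+1$.

(R2) Every non-trivial linear combination of $p_1,\dots,p_e$ has rank
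at least $6c$.

(R3) For every $m$-dimensional subspace $L\subset T$ the restrictions
of $p_1,\dots,p_{m-k-2}$ to $L$ form a regular sequence.

We call $X$ {\it regular} if all flags in $U$ are regular and one more,
global, condition is satisfied.

(R0) The schemes $F$ and $F'$ are non-singular, irreducible and of the
expected dimensions. The flags for which the $c$ forms $q_{\alpha,1}$
are linearly dependent form a subset of codimension at least $n-c+1$ in
$U$.\vspace{0.3cm}

{\bf 0.3. The plan of the proof.} By the Noether--Fano inequality,
Theorem 0.1 reduces to the next two statements.

{\bf Theorem 0.2.} {\it A Zariski general $X$ is regular.}

{\bf Theorem 0.3.} {\it If $X$ is regular, then
$\operatorname{Pic}F={\mathbb Z}H$ and

{\rm (i)} the pair $(F,D)$ is log canonical for every effective
$\QQ$-divisor $D\sim_\QQ H$;

{\rm (ii)} the pair $(F,\frac1\mu\Sigma)$ is canonical for every mobile
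linear system $\Sigma\subset|\mu H|$.}

To prove Theorem 0.3 we lift a singularity from $F$ to $U$ and restrict
it to a fibre of $\pi$, or to a limit of general fibres. We cannot
choose that fibre, so we need to know that {\it all} of them, singular
ones included, have log canonical threshold at least 1. In Section 1 we
bound the multiplicities of divisors on the fibres. In Section 2 we
deduce log canonicity. The main difficulty there is presented by the
points where the tangent cone is an intersection of several quadrics.
In Section 3 we return to $F$ and finish the proof of Theorem 0.3.
Theorem 0.2 is proved in Section 4.\vspace{0.3cm}

{\bf 0.4. Historical remarks.} After the theorem of Iskovskikh and
Manin on quartic threefolds \cite{IM}, superrigidity was established by
Pukhlikov for general hypersurfaces of index one and for general
complete intersections of index one and small codimension
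\cite{P98,P01}. De Fernex \cite{dF} proved it for all non-singular
hypersurfaces of index one, and Zhuang \cite{Zh} for all non-singular
complete intersections of index one, codimension $r$ and dimension at
least $10r$. In our notation this is the case $k=0$.

For other Fano manifolds index one does not force rigidity, even in
high dimension. Counterexamples were given by Castravet \cite{Ca}, and
general linear sections of index one of the Grassmannian of lines in an
even-dimensional projective space are even rational, see \cite{BCV}.
The varieties $F_k(X)$ were studied systematically by Debarre and
Manivel \cite{DM}, who proved a Lefschetz theorem for them and showed
that they are unirational when the ambient dimension is very large. We
know of no earlier result on their birational rigidity for $k\geq 1$.
Note that in our range $b_4(F)=2$, so that $F$ is not a complete
intersection.

Several ingredients of the proof are known. Hypertangent divisors and
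the projection method of Section 4 come from \cite{P98,P01}. The
restriction of a singularity to a fibre over a blown up base, and the
passage to a hyperplane section in Corollary 1.1, come from Pukhlikov's
work on direct products \cite{P05}. Evans and Pukhlikov \cite{EvP}
shortened the regular sequences in order to make the non-regular locus
small, and studied quadratic and biquadratic points by blowing up a
general linear section and applying the connectedness principle. We use
both devices. Chains of tangent hyperplane sections at multi-quadratic
points appear in \cite{P24}. We treat such points differently: we
replace connectedness by the vanishing theorem behind it, and contradict
the outcome by a residue relation. That relation relies on the theorem
of Ananyan and Hochster \cite{AH}; for an application of this circle of
ideas to subvarieties of bounded degree see \cite{ESS}.


\section{Divisors on the fibres. I.\\ Estimates for multiplicities}

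In Sections 1--3 the variety $X$ is regular. Here we describe the
singularities of linear sections of the fibres of $\pi$ (Subsection
1.1) and bound the multiplicities of divisors on them (Subsection
1.2).\vspace{0.3cm}

{\bf 1.1. Linear sections of the fibres.} For $\Lambda'\in F'$ let
$\Pi(\Lambda')\subset\PP^n$ be the subspace defined by the $c-e$ linear
equations $f_\alpha$. By a {\it section} we mean a scheme
$$
W=\Phi(\Lambda')\cap P,
$$
where $P\subset\Pi(\Lambda')$ is a linear subspace of dimension at
least $m$. It is defined in $P$ by the $e$ non-linear equations. Put
$\delta=\prod d_\alpha$.

{\bf Proposition 1.1.} {\it Every section $W$ is an irreducible normal
complete intersection of codimension $e$ and degree $\delta$ in $P$.
Let $o\in W$ and $s=\dim T_oW-\dim W$. The tangent cone to $W$ at $o$
is an irreducible normal complete intersection of $s$ quadrics in
$T_oW$. All non-trivial combinations of these quadrics have rank at
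least $2c$, and the singular locus of the cone has codimension at least
$2c-2s+1$ in it. In particular, $\mult_oW=2^s$.}

{\bf Proof.} Take coordinates in which the flag corresponding to $o$
satisfies (R1)--(R3). The space $T_oW=T\cap P$ has codimension at most
$c+1+e\leq 2c$ in $\CC^n$. Let $e-s$ be the rank of the linear parts of
the $e$ equations on $P$. Replacing the affine equations by their
linear combinations, we may assume that $s$ of them have no linear part
on $P$. By (R2), every non-trivial combination of the quadratic parts
of these $s$ equations has rank at least $6c-4c=2c$ on $T_oW$.

The differentials of the $s$ quadrics are therefore independent outside
a set of codimension at least $2c-s+1$ in $T_oW$. As $s<c$, the
quadrics define a complete intersection, singular in codimension at
least $2c-2s+1\geq 3$. It is normal and, being a cone, irreducible. So
the initial forms of the equations form a regular sequence and define
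the tangent cone. Hence $W$ is normal and of codimension $e$ at $o$,
and $s$ has the stated value. A complete intersection of positive
dimension is connected, so $W$ is irreducible. Q.E.D.

We call $s$ the {\it type} of the point $o$. A section of dimension
$n-c=m+1$ will be called a {\it limit fibre}. Since $T_oW\subset T$,
the condition (R1) shows that
\begin{equation}\label{type}
s\leq k+1\quad\mbox{at every point of a limit fibre.}
\end{equation}
Let $\Omega\subset F'$ be the open set where the $c-e$ linear equations
are independent. It is non-empty by (R0), and the fibres of $\pi$ over
$\Omega$ are limit fibres.\vspace{0.3cm}

{\bf 1.2. Hypertangent divisors.} We use the following standard fact.
Let $Y\ni o$ be an irreducible projective variety of dimension at least
2, and let $g$ be a polynomial of degree at most $a$ whose restriction
to $Y$ is non-zero and lies in the $b$-th power of the maximal ideal
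${\mathfrak m}_o$. Then $Y\cap\{g=0\}$ has a component $Y'$ with
\begin{equation}\label{cut}
\md Y'\geq\frac ba\cdot\md Y.
\end{equation}

{\bf Proposition 1.2.} {\it Let $W$ be a section of dimension at least
$m$. For every point $o\in W$ and every prime divisor $Y\subset W$ we
have}
$$
\md Y\leq 2\,\md W.
$$

{\bf Proof.} Suppose that the inequality fails. Choose a chain of
linear subspaces $P=P_0\supset P_1\supset\dots\supset P_a$, each a
hyperplane in the previous one, ending with the closure $P_a$ of
$L=T_oW$. As $\dim L\geq m$, all $W_i=W\cap P_i$ are sections. They
have the same tangent space at $o$, so by Proposition 1.1
$$
\md W_{i+1}=2\,\md W_i.
$$
In particular, $Y\neq W_1$. The equation of $P_1$ lies in ${\mathfrak
m}_o^2$ on $W$, so by (\ref{cut}) the inequality of the proposition
fails for a prime divisor on $W_1$ as well. Repeating this, we reduce
to the case $W=W_a$. Now all linear forms $q_{\alpha,1}$ vanish on $P$,
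and $\mult_oW=2^e$.

For $e<i\leq m-k-2$ consider the linear system of polynomials of degree
at most $j_i-1$ that lie in ${\mathfrak m}_o^{j_i}$ on $W$. It contains
the products of the truncations
$$
q_{\alpha,2}+\dots+q_{\alpha,j},\qquad 2\leq j<\min(j_i,d_\alpha),
$$
with all monomials of degree $j_i-1-j$. These truncations and the
polynomials $f_\alpha$ vanish on the base locus. Hence all
$q_{\alpha,j}$ with $j\leq j_i$ vanish on its tangent cone at $o$. By
(R3), the base locus has codimension at least $i-e$ in $W$ near $o$.

We can therefore start with $Y$ and apply (\ref{cut}) to general
members of these systems for $i=e+2,\dots,m-k-2$ in turn. We obtain a
subvariety $Y^*$ of dimension $\dim L-m+k+2>0$. The product of
$j_i/(j_i-1)$ over all $i>e$ equals $\delta/2^e$. We have left out the
first factor $\frac32$ and the last $2k+3$ factors. Thus
$$
\md Y^*>2\cdot\frac{2^e}{\delta}\cdot\frac{\delta}{2^e}\cdot
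\frac{2}{3\theta}\geq 1
$$
by (\ref{num}). But a multiplicity cannot exceed the degree. Q.E.D. for
Proposition 1.2.

Let now $W$ be a limit fibre, $o\in W$ a point of type $s$, and
$\sigma\colon W^+\to W$ the blow up of $o$. Its exceptional divisor
$Q\subset\PP(T_oW)$ is a complete intersection of $s$ quadrics, and
$W^+$ is non-singular at the non-singular points of $Q$. Let
$D\sim_\QQ H$ be an effective $\QQ$-Cartier divisor on $W$, and write
$$
\sigma^*D=D^++\nu Q.
$$

{\bf Corollary 1.1.} {\it For every hyperplane section $\Theta$ of $Q$
we have $\nu+\mult_\Theta D^+\leq 2$. In particular, $\nu\leq 2$.}

{\bf Proof.} Since $s<e$, the space $T_oW$ is a proper subspace of $P$.
So infinitely many hyperplanes $P'\subset P$ through $o$ cut out on
$T_oW$ the hyperplane that defines $\Theta$. The sections $W'=W\cap P'$
are pairwise distinct prime divisors on $W$, and we take one that is
not a component of $D$. The exceptional divisor of the blow up of $o$
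on $W'$ is $\Theta$, and the pull back of $D|_{W'}$ contains it with
coefficient at least $\nu+\mult_\Theta D^+$. Therefore
$$
\mult_oD|_{W'}\geq 2^s(\nu+\mult_\Theta D^+),\qquad
\deg D|_{W'}=\delta.
$$
It remains to apply Proposition 1.2 to $W'$, which has dimension $m$
and multiplicity $2^s$ at $o$. Q.E.D.


\section{Divisors on the fibres. II.\\ Log canonicity}

We first establish a property of subvarieties of an intersection of
quadrics of high rank (Subsection 2.1). With its help we prove log
canonicity of divisors on limit fibres (Subsection 2.2). Mobile systems
on non-singular fibres are considered in Subsection 2.3.\vspace{0.3cm}

{\bf 2.1. Subvarieties of an intersection of quadrics.} We need the
theorem of Ananyan and Hochster \cite[Theorem B]{AH} in the following
form. {\it For all $a_1,a_2$ there is a number $\beta$, independent of
the number of variables, such that any $a_1$ forms of degree at most
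$a_2$ lie in a subalgebra generated by a regular sequence of at most
$\beta$ forms that generate a prime ideal.}

{\bf Proposition 2.1.} {\it For every $s\geq 1$ there is a number
$R(s)$ with the following property. Let $Q\subset\PP^l$ be a complete
intersection of $s$ quadrics, all non-trivial combinations of which
have rank at least $R(s)$. Let $B\subset Q$ be an irreducible
subvariety of codimension $b$, where $2\leq b\leq s+1$, and let
$\Gamma$ be its intersection with a general subspace $\PP^{s+b}$. Then
the finite set $\Gamma$ does not impose independent conditions on forms
of degree $s+1-b$. One can take $R(1)=R(2)=15$.}

{\bf Proof.} Suppose that the conditions are independent.

First let $s\leq 2$. If $b=s+1$, then $\Gamma$ is a point and $B$ is
linear. Otherwise $s=b=2$, the points of $\Gamma$ are linearly
independent, and $B$ is a variety of minimal degree in its span. By the
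theorem of del Pezzo and Bertini, $B$ is a linear space, a quadric, a
rational normal scroll (possibly a cone) or a cone over the Veronese
surface. If $B$ is a quadric, then some member of the pencil of
quadrics through $Q$ contains the span of $B$. In the other cases $B$
contains a linear space of codimension at most 3 in $B$. Either way,
one of our quadrics contains a linear space of codimension at most 7 in
$\PP^l$. Its rank is at most 14, a contradiction.

Now let $s$ be arbitrary. Independence gives
$$
\deg B\leq\binom{2s+1}{s+1-b}\leq 2^{2s+1}.
$$
Taking general cones over $B$, we find $s+b$ forms of degree $\deg B$
such that $B$ is a component of their zero set. Apply the theorem of
Ananyan and Hochster to these forms and the $s$ quadrics. We get
generators $g_1,\dots,g_h$, where $h\leq\beta$ and $\beta$ depends only
on $s$. Put $R(s)=\beta+1$. Then no non-trivial combination of the
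quadrics is a polynomial in the linear generators. So, without changing
the subalgebra, we may assume that $g_1,\dots,g_s$ are the equations of
$Q$.

The map $g=(g_1,\dots,g_h)\colon\CC^{l+1}\to\CC^h$ is flat. Its fibres
are reduced and irreducible, because the associated graded ring of each
of them is the domain $\CC[x_0,\dots,x_l]/(g_1,\dots,g_h)$. Hence the
preimage of an irreducible variety is reduced and irreducible, and the
cone over $B$ is $g^{-1}(\{0\}\times C)$ for an irreducible weighted
cone $C\subset\CC^{h-s}$. The cone $g^{-1}(\CC^s\times C)$ defines a
variety $B'\subset\PP^l$ of dimension $\dim B+s$ such that $B=B'\cap Q$
as schemes.

Consequently, the $s$-dimensional variety $B'\cap\PP^{s+b}$ is
non-singular at the points of $\Gamma$, and $g_1,\dots,g_s$ cut out
$\Gamma$ on it transversally. Let $\widetilde B$ be a resolution of
this variety that is an isomorphism near $\Gamma$. Pulling back the
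generator of $\omega_{\PP^s}(s+1)$ by a general linear projection, we
get a section $\omega$ of $\omega_{\widetilde B}(s+1)$ with no zeros on
$\Gamma$. For every form $\varphi$ of degree $s-1$ the residue theorem
\cite[Chapter 5, Section 1]{GH} gives
$$
\sum_{y\in\Gamma}\operatorname{Res}_y
\frac{\varphi\,\omega}{g_1\cdots g_s}=0.
$$
This is a non-trivial linear relation between the values of $\varphi$
on $\Gamma$. So the conditions are dependent in degree $s-1$, and hence
also in degree $s+1-b\leq s-1$. Q.E.D. for Proposition 2.1.

Our assumption on $d$ allows us to suppose that $2c\geq R(s)$ for all
$s\leq k+1$. For $k=r=1$ this reads $2d\geq 15$.\vspace{0.3cm}

{\bf 2.2. Log canonicity on a limit fibre.} We keep the notation of
Corollary 1.1. Inversion of adjunction \cite{Ka} is used in the
following form. Let $S$ be a normal Cartier divisor on a normal
Gorenstein variety $S'$, and $\Delta$ an effective $\QQ$-Cartier
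divisor not containing $S$. Then $(S',S+\Delta)$ is log canonical near
$S$ if and only if $(S,\Delta|_S)$ is log canonical.

{\bf Proposition 2.2.} {\it Let $S$ be a general linear section of $W$
through $o$ of dimension $s+2$. Then the pair $(S,D|_S)$ is log
canonical at $o$. The pair $(W,D)$ is log canonical.}

{\bf Proof.} By Proposition 1.1, (\ref{num}) and (\ref{type}), the
singular locus of $Q$ has codimension greater than $\max(s+1,3)$. So
$Q$ is factorial by Grothendieck's theorem, and its Picard group is
generated by the hyperplane class $H_Q$. General linear sections of $W$
through $o$ of dimension at least 2 have normal tangent cones, and so
are normal at $o$. Therefore the second claim follows from the first by
repeated inversion of adjunction.

For $1\leq b\leq s+1$ let $S_b\ni o$ be a general linear section of
dimension $b+1$, and $S_b^+$ its strict transform on $W^+$. The
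exceptional divisor $Q_b=Q\cap S_b^+$ is a non-singular complete
intersection of $s$ quadrics in $\PP^{s+b}$. The variety $S_b^+$ is
non-singular near $Q_b$, and by adjunction
\begin{equation}\label{discr}
K_{S_b^+}=\sigma^*K_{S_b}+(b-s)Q_b.
\end{equation}
Put
$$
\Delta=D^++\max(\nu-1,0)\,Q,
$$
and let $Z\subset W^+$ be the closed set where $(W^+,\Delta)$ is not
log canonical. The hyperplanes through $o$ give a free linear system on
$W^+$. Hence, by Bertini's theorem, the pair $(S_b^+,\Delta|_{S_b^+})$
fails to be log canonical exactly along $Z\cap S_b^+$.

If $Z\cap Q$ is empty or has codimension at least $s+2$ in $Q$, then
$Z$ does not meet $Q_{s+1}$. By (\ref{discr}), the crepant pull back of
$D|_S$ to $S^+=S^+_{s+1}$ is the restriction of $D^++(\nu-1)Q\leq
\Delta$, and the proposition follows. So assume that
$$
b=\codim((Z\cap Q)\subset Q)\leq s+1,
$$
and let $B$ be a component of $Z\cap Q$ of codimension $b$. Since
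$\nu\leq 2$, we have $b\geq 1$.

{\bf Case 1: $b=1$.} The variety $W^+$ is non-singular at the generic
point of $B$, so $\mult_B\Delta>1$. The pair $(W^+,Q+D^+)$ is not log
canonical there either. By inversion of adjunction, $B$ has coefficient
greater than 1 in the divisor $D^+|_Q\sim_\QQ\nu H_Q$. As $\nu\leq 2$,
it follows that $B$ is a hyperplane section of $Q$ and $\nu>1$. Now
$\mult_B\Delta>1$ means that $\nu+\mult_BD^+>2$, contrary to Corollary
1.1.

{\bf Case 2: $b\geq 2$.} Replace $S_b$ by a small affine neighbourhood
of $o$. Let $J$ be the multiplier ideal of $\lambda\Delta|_{S_b^+}$,
where $\lambda<1$ is rational and close to 1. It defines a subscheme
$Z_b$ supported on $Z\cap S_b^+$. This subscheme meets $Q_b$ in a
finite set that contains $\Gamma=B\cap Q_b$. So, after shrinking, $Z_b$
is finite over $S_b$ and hence affine.

Set $t=s+1-b$. By (\ref{discr}), the divisor
$-tQ_b-K_{S_b^+}-\lambda\Delta|_{S_b^+}$ is numerically equivalent over
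$S_b$ to
$$
-\bigl(1-\lambda\min(\nu,1)\bigr)Q_b,
$$
which is relatively ample. The relative Nadel vanishing theorem
\cite[Section 9.4]{La} gives $H^1(S_b^+,J(-tQ_b))=0$. Therefore every
section of ${\cal O}(-tQ_b)$ over $Z_b$ extends to $S_b^+$. As $Z_b$ is
affine, global sections of ${\cal O}(-tQ_b)$ take arbitrary prescribed
values on $\Gamma$. Their restrictions to the complete intersection
$Q_b$ are given by forms of degree $t$. Thus $\Gamma$ imposes
independent conditions on forms of degree $s+1-b$, contrary to
Proposition 2.1.

Q.E.D. for Proposition 2.2.\vspace{0.3cm}

{\bf 2.3. Mobile systems on a non-singular fibre.} In the absence of
singular points we get more.

{\bf Proposition 2.3.} {\it Let $W$ be a non-singular limit fibre and
$\Sigma_W\subset|\mu H|$ a mobile linear system on it. Then the pair
$(W,\frac1\mu\Sigma_W)$ is canonical.}

{\bf Proof.} Let $B$ be the centre of a non-canonical singularity. If
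$\codim B=2$, then $\mult_B\Sigma_W>\mu$. Intersecting two general
members of $\Sigma_W$, we get $\mu^2\delta>\mu^2\deg B$. This is
impossible, as $\deg B$ is a multiple of $\delta$ by the Lefschetz
theorem.

Let $\codim B\geq 3$ and let $\mu D\in\Sigma_W$ be general. Cutting by
$\dim B$ general hyperplanes, we obtain a pair of dimension at least 3
with a non-canonical singularity centred at a general point $o\in B$.
By inversion of adjunction, its further general linear sections through
$o$ are not log canonical at $o$. In particular, this holds for a
general surface section of $W$ through $o$, which contradicts
Proposition 2.2 with $s=0$. Q.E.D.


\section{Exclusion of maximal singularities}

In this section we prove Theorem 0.3. In Subsection 3.1 we check that
the lift to $U$ of a proper subvariety of $F$ is never swept out by
limit fibres. In Subsection 3.2 we show that a counterexample to
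Theorem 0.3 would give such a subvariety.\vspace{0.3cm}

{\bf 3.1. Subvarieties swept out by fibres.} The Lefschetz theorem of
Debarre and Manivel \cite[Th\'eor\`eme 3.4]{DM} says that if $F_k(X)$
is non-singular of the expected dimension, then the restriction
$$
H^i(G(k+1,V),\QQ)\to H^i(F_k(X),\QQ)
$$
is bijective for $i<\min(\dim F_k(X),\,N-2k-r)$. By (\ref{num}), it
applies to both $F$ and $F'$ for $i\leq 2kc$. In particular, the Fano
manifold $F$ has Picard group ${\mathbb Z}$. The class $H$ generates
it, as $H$ generates the Picard group of a general fibre of $\pi$.

{\bf Proposition 3.1.} {\it Let $B\subset F$ be a proper irreducible
subvariety and $Y=\pi(p^{-1}(B))$. Then the general fibre of
$p^{-1}(B)\to Y$ has dimension less than $n-c$.}

{\bf Proof.} Suppose not. Let $\widehat B\subset V^{k+1}$ be the
irreducible variety of bases of the subspaces $\Lambda\in B$. The map
forgetting any one vector has general fibres of codimension at most $c$
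in $V$. So at the generic point of $\widehat B$ each vector has
transcendence degree at least $\dim V-c$ over the others, whence
$\codim(\widehat B\subset V^{k+1})\leq(k+1)c$. As $\rho\geq c$, we get
$$
1\leq b=\codim(B\subset F)\leq kc.
$$
By (R0), the complement of $\pi^{-1}(\Omega)$ in $U$ has codimension at
least $n-c+1>b$. In particular, $Y$ meets $\Omega$. Over $\Omega$ the
map $\pi$ is flat, with reduced irreducible fibres of dimension $n-c$.
So $p^{-1}(B)$ and $\pi^{-1}(Y)$ coincide over $\Omega$, and therefore
$$
p^*[B]=\pi^*[Y]\quad\mbox{in}\quad H^{2b}(U,\QQ).
$$
Let $\xi_0,\dots,\xi_k$ be the Chern roots of the tautological bundle
of rank $k+1$, where $\xi_1,\dots,\xi_k$ belong to the subbundle of
rank $k$. By the Lefschetz theorem, $[B]$ is a symmetric form of degree
$b$ in $\xi_0,\dots,\xi_k$, and $[Y]$ is a symmetric form in
$\xi_1,\dots,\xi_k$. Since $p$ is a projective bundle, the same theorem
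identifies $H^{2b}(U,\QQ)$ with the cohomology of the variety of all
flags $\Lambda'\subset\Lambda\subset V$. There the $\xi_i$ satisfy no
relations of degree $b\leq n$. So the two forms are equal. A symmetric
form of positive degree that does not involve $\xi_0$ is zero. Thus
$[B]=0$, which is absurd. Q.E.D.\vspace{0.3cm}

{\bf 3.2. Proof of Theorem 0.3.} We treat the two claims together. Put
$\Delta=D$ and $\varepsilon=0$ for (i), and $\Delta=\frac1\mu\Sigma$
and $\varepsilon=1$ for (ii). Denote by $A(E)$ the log discrepancy of a
prime divisor $E$ over $F$ with respect to $(F,\Delta)$, or over $U$
with respect to $(U,p^*\Delta)$. Call $E$ {\it bad} if
$A(E)<\varepsilon$. We must show that there are no bad divisors over
$F$.

Take a log resolution $\widetilde F\to F$ of $(F,\Delta)$, and let
$Z\subset F$ be the union of the images of the bad divisors on
$\widetilde F$. As $p$ is smooth, $U\times_F\widetilde F$ is a log
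resolution of $(U,p^*\Delta)$. So every bad divisor over $F$ has centre
in $Z$, and every bad divisor over $U$ has centre in $p^{-1}(Z)$.

Suppose that $Z\neq\emptyset$ and let $B$ be an irreducible component
of $Z$. It is the centre of a bad divisor on $\widetilde F$. The
preimage $E$ of that divisor on $U\times_F\widetilde F$ is bad and has
centre $p^{-1}(B)$. Set $Y=\pi(p^{-1}(B))$.

{\bf Case 1: $Y=F'$.} Restrict the pair and its resolution to a general
fibre $W$ of $\pi$, which is a non-singular limit fibre. For (i) we get
a pair $(W,D|_W)$ that is not log canonical. For (ii) we get a mobile
system $\Sigma|_W$ such that $(W,\frac1\mu\Sigma|_W)$ is not canonical.
These are excluded by Propositions 2.2 and 2.3, respectively.

{\bf Case 2: $Y\neq F'$.} The restriction of $\ord_E$ to $\CC(F')$ is
non-trivial. By Abhyankar's inequality and \cite[Lemma 2.45]{KM}, it is
a multiple of $\ord_G$ for a prime divisor $G$ on a non-singular
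variety $F''$ with a birational morphism $\tau\colon F''\to F'$. We
shrink $F''$ around the generic point of $G$ so that $G$ is
non-singular and $\tau$ embeds $F''\setminus G$ into $\Omega$.

The subspaces $\Pi(\tau(y))$, $y\in F''\setminus G$, define a rational
section of a Grassmann bundle. After further shrinking it extends over
$G$. We get a family of subspaces $P_y\subset\Pi(\tau(y))$ of dimension
$n-c+e$, $y\in F''$, and so a family of limit fibres
$$
{\cal W}\to F'',\qquad W_y=\Phi(\tau(y))\cap P_y.
$$
By Proposition 1.1, this is a flat projective family of irreducible
normal complete intersections. Hence ${\cal W}$ is normal and
Gorenstein, and the preimage ${\cal W}_G$ of $G$ is a normal prime
Cartier divisor. The natural morphism $\psi\colon{\cal W}\to U$ is an
open embedding outside ${\cal W}_G$. Writing $\Delta'$ for the strict
transform of $p^*\Delta$, we have
$$
\psi^*(K_U+p^*\Delta)=K_{\cal W}+\Delta'+
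\bigl(1-A({\cal W}_G)\bigr){\cal W}_G.
$$
The centre of $E$ on ${\cal W}$ lies in ${\cal W}_G$ and dominates $G$.

{\bf Lemma 3.1.} {\it The divisor ${\cal W}_G$ is bad.}

{\bf Proof.} In the situation of (ii) replace $\Sigma$ by a general
member; this changes neither $A(E)$ nor $A({\cal W}_G)$. Suppose that
$A({\cal W}_G)\geq\varepsilon$. The log discrepancy of $E$ with respect
to $({\cal W},{\cal W}_G+\Delta')$ is then
$$
A(E)-A({\cal W}_G)\ord_E{\cal W}_G<\varepsilon-\varepsilon=0.
$$
By inversion of adjunction, the locus where $({\cal
W}_G,\Delta'|_{{\cal W}_G})$ is not log canonical dominates $G$. So for
a general $y\in G$ the pair $(W_y,\Delta'|_{W_y})$ is not log
canonical. But $\Delta'|_{W_y}$ is an effective $\QQ$-Cartier divisor,
$\QQ$-linearly equivalent to $H$. This contradicts Proposition 2.2.
Q.E.D. for the lemma.

Let $C$ be the closure of $\psi({\cal W}_G)$ in $U$. It is irreducible
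and contains the centre $p^{-1}(B)$ of $E$. By the lemma, $p(C)\subset
Z$. Since $B$ is a component of $Z$, we conclude that $C=p^{-1}(B)$.
Thus for every $y\in G$ the fibre of $p^{-1}(B)\to Y$ over $\tau(y)$
contains the variety $W_y$ of dimension $n-c$. As $\tau(G)$ is dense in
$Y$, this contradicts Proposition 3.1.

Q.E.D. for Theorem 0.3.


\section{Regularity conditions}

It remains to prove Theorem 0.2. We reduce it to estimates at a fixed
flag (Subsection 4.1), and then treat the linear and quadratic forms
(Subsection 4.2) and the condition (R3) (Subsection 4.3).\vspace{0.3cm}

{\bf 4.1. Reduction to a fixed flag.} The first part of (R0) holds for
a general $X$ by \cite[Th\'eor\`eme 2.1]{DM}. Let ${\cal P}$ be the
space of tuples $(f_1,\dots,f_r)$. The pairs consisting of a tuple and
a flag on which it vanishes form a vector bundle over the flag variety,
of total dimension $\dim{\cal P}+\dim U$. Adapted coordinates can be
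chosen algebraically on each set of a finite open cover of the flag
variety. The fibre of the bundle is then the space of all collections
$(q_{\alpha,j})$ of forms of the given degrees in $n$ variables.

Linear dependence of the $c$ forms $q_{\alpha,1}$ is a condition of
codimension $n-c+1$, which gives the second part of (R0). Further,
$$
\dim U=(k+1)n-\rho+k<(k+1)n.
$$
So it suffices to show that the collections $(q_{\alpha,j})$ violatingone of (R1)--(R3) form a set of codimension at least
$(k+1)n$.\vspace{0.3cm}

{\bf 4.2. The conditions (R1) and (R2).} Both are conditions on the
rank of a matrix.

{\bf Proposition 4.1.} {\it Each of {\rm (R1), (R2)} fails in
codimension at least $(k+1)n$.}

{\bf Proof.} If (R1) fails, then a $c\times n$ matrix has rank at most
$c-k-2$. This has codimension $(k+2)(n-c+k+2)$, which is at least
$(k+1)n$ because $n\geq(k+2)c$.

Quadratic forms of rank less than $6c$ have codimension
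$\binom{n-6c+2}{2}$, and the combinations of $p_1,\dots,p_e$ depend on
$e-1$ parameters. By (\ref{num}) we have $n\geq 10c$ and $n\geq
100(k+1)$. So (R2) fails in codimension at least
$$
\frac{2n^2}{25}-\frac{n}{10}\geq(k+1)n.
$$
Q.E.D.\vspace{0.3cm}

{\bf 4.3. The condition (R3).} Here we use the projection method of
\cite{P98}.

{\bf Proposition 4.2.} {\it For fixed linear forms satisfying {\rm
(R1)}, the condition {\rm (R3)} fails in codimension at least
$(k+1)n$.}

{\bf Proof.} As $\dim T\leq m+k+2$, the subspaces $L$ depend on at most
$(k+2)n$ parameters. So it is enough to obtain codimension $(2k+3)n$
for a fixed $L$.

Suppose that $p_1,\dots,p_{i-1}$ form a regular sequence on $L$, but
$p_1,\dots,p_i$ do not. Put $u=m-i$ and $j=j_i$. Then $p_i$ vanishes on
one of finitely many irreducible cones of dimension $u+1$, determined
by the previous forms. Such a cone has a surjective linear projection
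to $\CC^{u+1}$, and no non-zero form pulled back by that projection
vanishes on it. Hence $p_i$ is subject to at least $\binom{u+j}{j}$
independent conditions.

The form $p_i$ is followed by $u+k+1$ forms, and at least
$\binom{d-j+k}{k+1}$ forms have degree greater than $j$. Since also
$i\leq m-k-2$, we get
$$
u\geq\max\left(k+2,\ \binom{d-j+k}{k+1}-k-1\right).
$$
For $j\geq d/2$ we have $\binom{u+j}{j}\geq\binom{j+k+2}{k+2}$, which
grows like $d^{k+2}$. For $2\leq j<d/2$ we have
$\binom{u+j}{j}\geq\binom{u+2}{2}$, which grows like $d^{2k+2}$. As $n$
grows like $d^{k+1}$, the proposition holds for large $d$.

Finally, let $k=r=1$ and $d\geq 20$. The bound for $u$ gives $u\geq 3$
and $u+j\geq d+1$. So for $j\geq 3$
$$
\binom{u+j}{j}\geq\binom{d+1}{3}=\frac{d-1}{3}\,N>5n.
$$
For $j=2$ we have $u+2\geq\binom{d-1}{2}$, and the same inequality
holds. Q.E.D. for Proposition 4.2.

This proves Theorem 0.2, and with it Theorem 0.1.

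\end{document}
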